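\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]
\numberwithin{equation}{section}

\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\i{\mathrm{i}}
\def\scrB{{\mathcal B}}
\def\scrF{{\mathcal F}}
\def\scrG{{\mathcal G}}
\def\scrH{{\mathcal H}}
\def\scrI{{\mathcal I}}
\def\scrK{{\mathcal K}}
\def\scrM{{\mathcal M}}
\def\scrN{{\mathcal N}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Dom{\operatorname{Dom}}
\def\Tr{\operatorname{Tr}}
\def\sgn{\operatorname{sgn}}
\def\id{\operatorname{id}}

\begin{document}

\title[The trace formula for an arbitrary scatterer]{The trace formula for an arbitrary scatterer\\ on a hyperbolic surface}
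\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uebersch\"ar's trace formula for a delta potential on a compact hyperbolic surface is extended to all compactly supported self-adjoint perturbations of the Laplacian, including obstacles, potentials and changes of metric or topology, and to all test functions of Selberg's class. The sum over diffractive orbits converges absolutely once finitely many short legs have been summed in closed form. For the unmodified series we determine the critical width of the strip of analyticity. For a Dirichlet disc this series diverges on part of Selberg's class, but it is Lindel\"of summable on all of it. The proofs require neither compactness nor constant curvature and work in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

On a compact hyperbolic surface Selberg's trace formula \cite{S} holds for every even test function which is analytic in a strip of half-width greater than $\frac12$ and decays there like $|\rho|^{-2-\delta}$. Uebersch\"ar \cite[Theorem 1]{U1} obtained a counterpart for the Laplacian with a delta potential. In his formula the change in the trace consists of a smooth term and a series over sequences of geodesic loops based at the scatterer. It has since been carried over to surfaces with one cusp \cite{U2} and, by Rudnick and Uebersch\"ar \cite{RU}, to flat tori. These results have two restrictions in common. The perturbation has rank one, and the strip must be wider than a constant which depends on the surface and on the scatterer.

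We remove both restrictions. Our scatterer is any self-adjoint operator which agrees with the Laplacian outside a compact set. It need not be bounded below, and we assume nothing about the distribution of its eigenvalues. For a circular obstacle all terms are explicit, and we obtain an exact trace formula for the hyperbolic Sinai billiard.

One would like the series over diffractive orbits to converge, as it stands, on the whole of Selberg's class. We show that this is false, even when the perturbed operator is positive, and we locate the width of the strip at which convergence breaks down. Two substitutes hold on the whole class. For every scatterer the series converges absolutely after finitely many short legs have been absorbed into the scattering amplitude. For obstacles, nonnegative potentials and changes of metric the unmodified series is summable to the correct value by Lindel\"of's method.

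Determinants which separate a single scatterer from the lattice of its images originate in the Korringa--Kohn--Rostoker method. Berry \cite{B} used it to derive a semiclassical trace formula for the Sinai billiard. Determinants of the same kind appear in scattering by several discs \cite{W} and in the theory of Casimir forces \cite{KK}. Hanisch, Strohmaier and Waters \cite{HSW} proved a relative trace formula in terms of such a determinant for finitely many smooth Dirichlet obstacles in $\RR^n$, and Hofmann and Strohmaier \cite{HS} treated Neumann and transmission conditions. The test functions of \cite{HSW} may grow, but must be analytic in a sector. Our Proposition \ref{pre} is an analogue of that formula for coverings, arbitrary scatterers and strips. Venkov \cite{V} proved a Selberg trace formula for continuous nonnegative potentials. Our notion of a scatterer is the black box of Sj\"ostrand and Zworski \cite{SZ}, without their compactness and counting hypotheses.

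\section{Set Up and Results}

\subsection{Set Up}
Let $X$ be a complete connected Riemannian manifold of dimension $n$, let $\Gamma$ be a discrete group of isometries of $X$, and put $\scrM=\Gamma\backslash X$. Fixed points are allowed, and regularity of a function on $\scrM$ refers to its lift. We assume that
$$\delta_\Gamma=\limsup_{t\to\infty}t^{-1}\log\#\{\gamma\in\Gamma\mid d(z,\gamma z)\le t\}$$
is finite, which is automatic if $\scrM$ is compact. Let $\lambda_X$ be the bottom of the spectrum of $-\Delta_X$, and put
$$\sigma_\Gamma=\max\{\lambda_X^{1/2},\delta_\Gamma/2\},\qquad \lambda=\lambda_X+\rho^2,\quad \Im\rho<0 .$$
The main example is the hyperbolic plane $X=\HH$ with any Fuchsian group. In that case $\lambda=\frac14+\rho^2$ and $\sigma_\Gamma=\frac12$. We write $G(z,w)$ for the kernel of $(-\Delta_X-\lambda)^{-1}$, and $\int_{(\nu)}$ for the integral from $-\i\nu-\infty$ to $-\i\nu+\infty$.

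\begin{defn}
For $\sigma,\delta>0$ let $H_{\sigma,\delta}$ be the Banach space of even analytic functions $h$ on $|\Im\rho|<\sigma$ with $\sup(1+|\rho|)^{n+\delta}|h(\rho)|<\infty$.
\end{defn}

For $X=\HH$ the union of these spaces over $\sigma>\frac12$, $\delta>0$ is Selberg's class.

\begin{defn}
Let $K\subset\scrM$ be compact and let $\scrH_0$ be a separable Hilbert space, possibly zero. A \emph{scatterer} is a self-adjoint operator $A$ on $\scrH_0\oplus L^2(\scrM\setminus K)$ which extends $-\Delta|_{C_0^\infty(\scrM\setminus K)}$. It is \emph{passive} if $(Au,u)\ge\int_{\scrM\setminus K}|\nabla u|^2$ for all $u\in\Dom A$.
\end{defn}

Delta potentials arise for $K=\{z_0\}$, $\scrH_0=0$. Dirichlet and Neumann obstacles, bounded nonnegative potentials supported in $K$, and changes of metric or topology inside $K$ are passive.

Fix a neighbourhood $U$ of $K$ which is the projection of a finite union of open balls. For each component $U_a$ of $U$ choose a component $\tilde U_a$ of its preimage in $X$, with stabiliser $\scrI_a\subset\Gamma$. Then $U_a=\scrI_a\backslash\tilde U_a$, so $U$ is also an open subset of
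$$Y=\bigsqcup_a\scrI_a\backslash X .$$
If $U$ is an embedded ball without fixed points, then $Y=X$. The \emph{isolated scatterer} $A_Y$ is the self-adjoint operator on $\scrH_0\oplus L^2(Y\setminus K)$ which acts as $A$ near $K$ and as $-\Delta_Y$ elsewhere (see Lemma \ref{transplant}).

Bounded operators on a subspace are always extended by zero. Choose a real $\chi\in C_0^\infty(U)$ equal to $1$ near $K$, and define
\begin{equation}
W=(A_Y-\lambda)^{-1}-(-\Delta_Y-\lambda)^{-1},\qquad C=[-\Delta,\chi],\qquad T=CWC .
\end{equation}
We will see that $T$ is of trace class on $L^2(U)$. It is the T-matrix of the isolated scatterer.

A \emph{leg} is a triple $\omega=(a,b,\scrI_a\gamma\scrI_b)$, $\gamma\in\Gamma$, other than the triples $(a,a,\scrI_a)$. Its length is $d_\omega=d(\tilde U_a,\gamma\tilde U_b)$. Only finitely many legs have length below a given bound. Let $G_\omega:L^2(U_b)\to L^2(U_a)$ be the operator with kernel
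$$G_\omega(z,w)=\sum_{\gamma'\in\scrI_a\gamma\scrI_b}G(z,\gamma'w),\qquad z\in\tilde U_a,\ w\in\tilde U_b .$$
A \emph{diffractive orbit} is a finite sequence of legs. For a small embedded disc about $z_0\in\Gamma\backslash\HH$ the legs are the elements $\gamma\ne\id$, that is, the geodesic loops at $z_0$. For $\ell\ge0$ we put
\begin{equation}
D=\sum_\omega G_\omega,\qquad D_\ell=\sum_{d_\omega<\ell}G_\omega,\qquad T_\ell=T(1+D_\ell T)^{-1}.
\end{equation}
In particular $D_0=0$ and $T_0=T$.

We call $\nu>\sigma_\Gamma$ \emph{admissible} if $\lambda_X-\nu^2$ lies outside the spectra of $A$ and $A_Y$. If $A$ is bounded below, then so is $A_Y$. In that case we denote by $\sigma_0$ the least number $\ge\sigma_\Gamma$ such that $A,A_Y\ge\lambda_X-\sigma_0^2$, and every $\nu>\sigma_0$ is admissible.

Let $\nu<\sigma$ be admissible and $h\in H_{\sigma,\delta}$. For a self-adjoint operator $B$ we write $h[B]=f(B)$, where $f(\lambda_X+r^2)$ equals $h(r)$ if $|\Im r|<\nu$ and zero otherwise. No part of the spectrum is discarded when $\nu>\sigma_0$. We study
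\begin{equation}\label{Theta}
\Theta(h)=\Tr\bigl\{h[A]-h[-\Delta_\scrM]-h[A_Y]+h[-\Delta_Y]\bigr\},
\end{equation}
where the operators act on $\scrH_0\oplus L^2(U)\oplus L^2(\scrM\setminus U)\oplus L^2(Y\setminus U)$.

Suppose for instance that $\scrM$ is compact, with Laplace eigenvalues $\lambda_X+\rho_j^2$, and that $A$ has discrete spectrum $\{\lambda_X+(\rho_j^A)^2\}$ with $O(r^n)$ values $|\rho_j^A|\le r$. Then \eqref{Theta} says
\begin{equation}\label{compact}
\sum_{|\Im\rho_j^A|<\nu}h(\rho_j^A)-\sum_jh(\rho_j)=\Tr\bigl\{h[A_Y]-h[-\Delta_Y]\bigr\}+\Theta(h).
\end{equation}
The first term on the right is the identity term, and $\Theta(h)$ is the diffractive part.

\subsection{Results}
Our main result is the following trace formula. Theorems \ref{main}--\ref{abscissa} are proved in section 5.

\begin{thm}\label{main}
Let $A$ be any scatterer and let $\nu$ be admissible. There is $\ell_0\geq 0$ such that, for all $\ell\ge\ell_0$, $\sigma>\nu$, $\delta>0$ and $h\in H_{\sigma,\delta}$, the operator in \eqref{Theta} is of trace class and
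\begin{equation}\label{formula}
\begin{split}
\Theta(h)={}&\frac1{2\pi\i}\int_{(\nu)}h(\rho)\,d\log\det(1+D_\ell T)\\
&+\sum_{k=1}^\infty\frac{(-1)^k}{2\pi\i k}\sum_{\substack{\omega_1,\dots,\omega_k\\ d_{\omega_j}\ge\ell}}\int_{(\nu)}h'(\rho)\Tr\bigl(T_\ell G_{\omega_1}\cdots T_\ell G_{\omega_k}\bigr)\,d\rho .
\end{split}
\end{equation}
All sums and integrals converge absolutely.

Moreover, there is a constant $c=c(X,\Gamma,K,U,\chi)$, independent of the scatterer, such that \eqref{formula} holds with $\ell=0$ whenever $A$ is bounded below and $\nu\ge\sigma_0+c$. The first term then vanishes.
\end{thm}

\begin{remark}
If $\scrM$ is compact and $A$ has compact resolvent, then all $\nu>\sigma_\Gamma$ outside a discrete set are admissible. Indeed, $W$ is then compact by Proposition \ref{trace}, so $A_Y$ has no negative essential spectrum. Hence the theorem covers every $\sigma>\sigma_\Gamma$.
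\end{remark}

We turn to the unmodified series, whose terms are
\begin{equation}\label{Thetak}
\Theta_k(h)=\frac{(-1)^k}{2\pi\i k}\sum_{\omega_1,\dots,\omega_k}\int_{(\nu)}h'(\rho)\Tr\bigl(TG_{\omega_1}\cdots TG_{\omega_k}\bigr)\,d\rho .
\end{equation}
For fixed $k$ this expression converges absolutely for every admissible $\nu<\sigma$.

\begin{thm}\label{lindelof}
Let $\nu<\sigma$ be admissible, and suppose that at $\rho=-\i\nu$ the operator $DT$ has no eigenvalue in $(-\infty,-1]$. Then
\begin{equation}\label{lind}
\Theta(h)=\lim_{\epsilon\to0^+}\sum_{k=1}^\infty k^{-\epsilon k}\,\Theta_k(h),\qquad h\in H_{\sigma,\delta}.
\end{equation}
If $A$ is passive, then $\sigma_0=\sigma_\Gamma$ and the hypotheses hold for all $\nu\in(\sigma_\Gamma,\sigma)$.
\end{thm}

\begin{thm}\label{abscissa}
Let $A$ be bounded below and $\sigma_0<\nu<\sigma$. Let $\sigma_*$ be the least number $\ge\sigma_0$ such that $DT$ has spectral radius at most $1$ throughout $\Im\rho<-\sigma_*$. Then $\sigma_*\le\sigma_0+c$, and the following hold.
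\begin{itemize}
\item[(i)] If $\sigma>\sigma_*$, then $\sum_k\Theta_k(h)$ converges geometrically to $\Theta(h)$ for all $h\in H_{\sigma,\delta}$.
\item[(ii)] If $\sigma<\sigma_*$, then the sequence $\Theta_k(h)$ is unbounded for some $h\in H_{\sigma,\delta}$.
\item[(iii)] If $X=\HH$, $\scrM$ is compact, and $0$ lies outside the spectra of $A$, $A_Y$ and $-\Delta_Y$, then $\sigma_*>\frac12$.
\end{itemize}
\end{thm}

\begin{remark}
Part (iii) applies to an embedded disc with Dirichlet conditions, for which $Y=\HH$, $A>0$ and $A_Y\ge\frac14$. So neither the parameter $\ell$ in \eqref{formula} nor the summation method in \eqref{lind} can be dispensed with on Selberg's class. We make no claim about the endpoint $\sigma=\sigma_*$.
\end{remark}

In section 6 we evaluate the terms in two cases. Let $\Gamma$ be a co-compact Fuchsian group and $z_0\in\HH$. Write $l_\gamma=d(z_0,\gamma z_0)$ and $s=\frac12+\i\rho$, so that $G(z,w)=\frac1{2\pi}Q_{s-1}(\cosh d(z,w))$.

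Let $m_\Gamma$ be the order of the stabiliser of $z_0$, let $2\pi\psi$ be the digamma function, and let $\gamma_E$ be Euler's constant. The point scatterer with parameter $\beta^{-1}\in\RR$ is defined (cf. \cite{CdV}) by the condition that, for some constant $c_u$,
\begin{equation}\label{bc}
u=c_u\bigl\{\beta^{-1}-\tfrac{m_\Gamma}{2\pi}(\log\tfrac r2+\gamma_E)\bigr\}+o(1),\qquad r=d(z,z_0)\to0 .
\end{equation}
Put $\Psi_\ell=\beta^{-1}+m_\Gamma\psi(s)-\sum_{0<l_\gamma<\ell}G(z_0,\gamma z_0)$.

\begin{cor}\label{point}
Let $A$ be a point scatterer, $\sigma>\frac12$ and $h\in H_{\sigma,\delta}$. For admissible $\nu<\sigma$ and all large $\ell$ we have, with absolute convergence,
\begin{multline*}
\sum_{|\Im\rho_j^A|<\nu}h(\rho_j^A)-\sum_jh(\rho_j)=\frac1{2\pi\i}\int_{(\nu)}h(\rho)\,d\log\Psi_\ell\\
+\sum_{k=1}^\infty\frac1{2\pi\i k}\sum_{l_{\gamma_1},\dots,l_{\gamma_k}\ge\ell}\int_{(\nu)}\frac{h'(\rho)}{\Psi_\ell^k}\prod_{j=1}^kG(z_0,\gamma_jz_0)\,d\rho .
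\end{multline*}
For $\nu\ge\sigma_0+c$ this also holds with $\ell=0$, the sum being over $l_{\gamma_j}>0$.
\end{cor}

The last assertion gives Theorem 1 of \cite{U1}. One inserts
$$G(z_0,\gamma z_0)=\frac1{2\pi\sqrt2}\int_{l_\gamma}^\infty\frac{e^{-\i\rho t}\,dt}{\sqrt{\cosh t-\cosh l_\gamma}}$$
and shifts the contours. (The Green function of \cite{U1} is $-G$. Its constant $-1/(2\pi\sqrt2)$ has to be supplied once for each leg in the formula printed there.)

Next let $K$ be an embedded closed disc of radius $r_0$ about $z_0$, without elliptic points. Let $A$ be the Laplacian $-\Delta$ on $\scrM\setminus K$ with the boundary condition $\scrB u:=(b_0u-b_1\partial_ru)|_{r=r_0}=0$, where $b_0,b_1\ge0$ are not both zero. For $m,m'\in\ZZ$ define
$$p_m=P_{s-1}^{-|m|}(\cosh r),\qquad q_m=(-\sinh r)^{|m|}\,Q_{s-1}^{(|m|)}(\cosh r),\qquad \tau_m=\frac{\scrB p_m}{\scrB q_m},$$
where $Q^{(j)}$ is the $j$th derivative, and let $\scrG_{m,m'}(l)$ be the value at $x=y=0$ of
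\begin{equation}\label{graf}
\partial_x^{|m|}\partial_y^{|m'|}\,Q_{s-1}\bigl(\cosh l+(y-x)\sinh l-xy(\cosh l+\sgn(mm'))\bigr).
\end{equation}
Given loops $\gamma_1,\dots,\gamma_k$, indexed modulo $k$, let $\theta_j$ be the oriented angle at $z_0$ from the final direction of $\gamma_{j-1}$ to the initial direction of $\gamma_j$.

\begin{cor}\label{sinai}
For $\frac12<\nu<\sigma$ and $h\in H_{\sigma,\delta}$ the eigenvalues of this billiard satisfy
$$\sum_j\{h(\rho_j^A)-h(\rho_j)\}=\sum_{m\in\ZZ}\frac1{2\pi\i}\int_{(\nu)}h(\rho)\,d\log\scrB q_m+\lim_{\epsilon\to0^+}\sum_{k=1}^\infty k^{-\epsilon k}\Theta_k(h),$$
where $\Theta_k(h)$ is given by \eqref{Thetak} with
\begin{equation}\label{amp}
\Tr(TG_{\gamma_1}\cdots TG_{\gamma_k})=\sum_{m_1,\dots,m_k\in\ZZ}\ \prod_{j=1}^k\tau_{m_j}e^{-\i m_j\theta_j}\scrG_{m_j,m_{j+1}}(l_{\gamma_j}).
\end{equation}
For $\nu\ge\frac12+c$ one may put $\epsilon=0$, and the sum over all diffractive orbits converges absolutely.
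\end{cor}

\section{Background}

We denote the trace norm by $\|\cdot\|_1$ and the Hilbert--Schmidt norm by $\|\cdot\|_2$. For Fredholm determinants we refer to \cite{Si}.

\subsection{Transplanting a scatterer}
An \emph{environment} $Z$ consists of a Hilbert space $\scrK_Z\supset L^2(U)$ and a self-adjoint operator $L_Z\ge0$ on $\scrK_Z$ which extends $-\Delta|_{C_0^\infty(U)}$. Both $\scrM$ and $Y$ are environments. Further ones will be used for Theorem \ref{lindelof}. Let $P$ be the orthogonal projection on to $L^2(U)$.

A \emph{cut-off} is a real function in $C_0^\infty(U)$ equal to $1$ near $K$. It acts as the identity on $\scrH_0$ and as zero on $\scrK_Z\ominus L^2(U)$.

By duality and elliptic regularity, elements of $\Dom L_Z$ are locally $H^2$ on $U$, and $L_Z$ acts there as $-\Delta$. The same holds for $A$ on $\scrM\setminus K$. Since $X$ is complete, $\Delta_\scrM$ is essentially self-adjoint on $C_0^\infty(\scrM)$. Hence $\Dom A$ contains every $u\in L^2(\scrM)$ which vanishes near $K$ and has $\Delta u\in L^2(\scrM)$. It follows that a cut-off $\chi$ preserves $\Dom A$ and $\Dom L_Z$, and that its commutator with either operator is $C=[-\Delta,\chi]$. This is a formally skew-adjoint first order operator whose coefficients have compact support in $U\setminus K$.

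Let $\mathcal D_{\rm in}$ be the space of all $\chi u$ with $u\in\Dom A$, and $\mathcal D_{\rm out}$ the space of all $(1-\chi)u$ with $u\in\Dom L_Z$, where $\chi$ runs over the cut-offs. We let $A_Z$ act as $A$ on $\mathcal D_{\rm in}$ and as $L_Z$ on $\mathcal D_{\rm out}$. On the intersection both act as $-\Delta$.

\begin{lem}\label{transplant}
The operator $A_Z$ with domain $\mathcal D_{\rm in}+\mathcal D_{\rm out}$ is self-adjoint on $\scrH_0\oplus(\scrK_Z\ominus L^2(K))$. It is bounded below if $A$ is, and $A_\scrM=A$.
\end{lem}

\begin{proof}
The supports of $u\in\mathcal D_{\rm in}$ and $v\in\mathcal D_{\rm out}$ meet in a compact subset of $U\setminus K$. Integration by parts therefore shows that $A_Z$ is symmetric. If $v\in\Dom A_Z^*$, then $v$ is locally $H^2$ on $U\setminus K$, and for $u\in\Dom A$
$$(Au,\chi v)=(A\chi u-Cu,v)=(u,\chi A_Z^*v+Cv).$$
So $\chi v\in\Dom A$. In the same way $(1-\chi)v\in\Dom L_Z$, and hence $v\in\Dom A_Z$. As $A_\scrM\subset A$, these two operators coincide. With $\phi=\frac\pi2\chi$ the lower bound follows from the localisation formula
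$$(A_Zu,u)=(A(u\sin\phi),u\sin\phi)+(L_Z(u\cos\phi),u\cos\phi)-\|u\nabla\phi\|^2.\qedhere$$
\end{proof}

We write
$$R_Z=(L_Z-\lambda)^{-1},\qquad W_Z=(A_Z-\lambda)^{-1}-R_Z,\qquad T_Z=CW_ZC,$$
and omit the subscript when $Z=Y$.

\subsection{Sums over legs}
The next lemma uses the orthogonality of the translates of a fundamental set. This is why only half of the exponent $\delta_\Gamma$ enters $\sigma_\Gamma$.

\begin{lem}\label{legs}
Let $\nu_1>\sigma_\Gamma$. There is a function $\eta(\ell)$, tending to zero as $\ell\to\infty$, such that for $\Im\rho\le-\nu_1$, $\ell\geq0$ and every Hilbert--Schmidt operator $B$ on $L^2(U)$
\begin{equation}\label{legbound}
\sum_{d_\omega\ge\ell}\|G_\omega B\|_2\le\frac{\eta(\ell)}{|\rho|}\|B\|_2 .
\end{equation}
In particular $\|D-D_\ell\|\le\eta(\ell)/|\rho|$. Moreover $D=P(R_\scrM-R)P$.
\end{lem}

\begin{proof}
Choose bounded Borel sets $\scrF_a\subset\tilde U_a$ with exactly one point above each point of $U_a$, and identify $L^2(U)$ with $\bigoplus_aL^2(\scrF_a)$. The sets $\gamma\scrF_a$ are disjoint up to null sets. The operator $E(t)=\cos\bigl(t\sqrt{-\Delta_X-\lambda_X}\bigr)$ has norm at most $1$ and propagates at speed at most $1$ (see \cite{CGT}). We have
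\begin{equation}\label{wave}
(-\Delta_X-\lambda)^{-1}=\frac1{\i\rho}\int_0^\infty e^{-\i\rho t}E(t)\,dt .
\end{equation}
Fix $\nu_2\in(\sigma_\Gamma,\nu_1)$. At time $t$ only $O(e^{2\nu_2t})$ of the operators $1_{\gamma^{-1}\scrF_a}E(t)1_{\scrF_b}$ are nonzero. By Cauchy--Schwarz and disjointness,
$$\sum_{a,b,\gamma}\|1_{\gamma^{-1}\scrF_a}E(t)1_{\scrF_b}B\|_2\ll e^{\nu_2t}\|B\|_2 .$$
The terms belonging to legs with $d_\omega\ge\ell$ vanish for $t<\ell$. This proves \eqref{legbound} with $\eta(\ell)\ll e^{-(\nu_1-\nu_2)\ell}$. Taking $B$ of rank one gives the bound on $D-D_\ell$.

Since $\nu_1>\lambda_X^{1/2}$, formula \eqref{wave} also holds on $\scrM$ and on $Y$. The wave kernel of a quotient is the locally finite sum of the translates of the wave kernel of $X$. The estimate above allows us to integrate this sum term by term, which gives the last assertion.
\end{proof}

\subsection{The T-matrix}
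For an open set $V\subset U$ let $\scrN(V)$ be the closed subspace of $L^2(V)$ formed by the solutions of $(\Delta+\lambda)u=0$. The following lemma is proved in appendix A.

\begin{lem}\label{nuclear}
Let $\nu_1>0$. For $\Im\rho\le-\nu_1$ the operator $C:\scrN(U\setminus K)\to L^2(U)$ has norm $O(|\rho|)$ and trace norm $O(|\Im\rho|^2|\rho|^n)$.
\end{lem}

Elements of the range of $W_Z$ restrict to elements of $\scrN(U\setminus K)$, so $CW_Z$ is of trace class. Since $W_Z(\lambda)^*=W_Z(\bar\lambda)$, the operator $W_ZC$ has a trace class closure, denoted by the same symbol. Its range lies in the closure of the range of $W_Z$, so the lemma applies once more. We obtain
\begin{equation}\label{Tbound}
\begin{aligned}
\|CW_Z\|+\|W_ZC\|+|\rho|^{-1}\|T_Z\|&\ll|\rho|\,\|W_Z\|,\\
\|CW_Z\|_1+\|W_ZC\|_1+|\rho|^{-1}\|T_Z\|_1&\ll|\Im\rho|^2|\rho|^n\|W_Z\|,
\end{aligned}
\end{equation}
with constants independent of $A$ and $Z$. These operators are weakly analytic in $\rho$ and locally bounded in trace norm, hence analytic in trace norm.

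\section{The spectral function}

In this section we show that the function $S=\det(1+DT)$ describes the effect of moving the scatterer from $Y$ to $\scrM$. We allow any environment $Z$ in place of $\scrM$, and accordingly put $D=P(R_Z-R)P$. We assume that $\lambda$ lies outside the spectra of $L_Y,L_Z,A_Y,A_Z$. All operators act on the direct sum of $\scrH_0$, $L^2(U)$, $\scrK_Y\ominus L^2(U)$ and $\scrK_Z\ominus L^2(U)$.

The range of $D$ lies in $\scrN(U)$. Commuting the operators with $\chi$ gives
\begin{equation}\label{id1}
\begin{gathered}
R_ZCv=RCv=\chi v,\qquad DCv=0\qquad(v\in\scrN(U)),\\
RCW=-(1-\chi)W,\qquad R(\chi+CR_Z)=\chi R_Z .
\end{gathered}
\end{equation}
Taking adjoints at $\bar\lambda$ we also have
\begin{equation}\label{id2}
DCR_Z=DCR=-D\chi,\qquad WCR=W(1-\chi).
\end{equation}

\begin{prop}\label{resolvent}
The operator $1+DT$ is invertible. With $F=(1+DT)^{-1}D$ and $\tilde W=W-WCFCW$ we have
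\begin{gather}
W_Z=(\chi-R_ZC)\,\tilde W\,(\chi+CR_Z),\label{glue}\\
(1+DT)^{-1}=1-FT,\qquad F=D-DT_ZD.\label{inverse}
\end{gather}
\end{prop}

\begin{proof}
Let $f\in\scrH_0\oplus\scrK_Z$ and $v\in\scrN(U)$. Put
$$g=(\chi+CR_Z)f+Cv,\qquad w=Wg,\qquad u=R_Zf+(\chi-R_ZC)w .$$
We claim that
\begin{equation}\label{claim}
v=-DCw\quad\Longrightarrow\quad u=(A_Z-\lambda)^{-1}f .
\end{equation}
Assume $v=-DCw$. By \eqref{id1}, on $U$ we have $-R_ZCw=(1-\chi)w+v$. So $u=R_Zf+w+v$ in $\scrH_0\oplus L^2(U)$. Also by \eqref{id1},
$$(A_Y-\lambda)^{-1}g=Rg+w=\chi R_Zf+\chi v+w .$$
Let $\chi_0$ be a cut-off such that $\chi=1$ near its support, and let $C_0=[-\Delta,\chi_0]$. Then $\chi_0u=\chi_0(A_Y-\lambda)^{-1}g\in\mathcal D_{\rm in}$, and
$$(A_Z-\lambda)\chi_0u=\chi_0f-1_KPf+C_0u .$$
Next, $u=R_Z(f-Cw)+\chi w$, and $(\Delta+\lambda)w=0$ on $U\setminus K$. Hence $(1-\chi_0)u\in\mathcal D_{\rm out}$, and
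$$(A_Z-\lambda)(1-\chi_0)u=(1-\chi_0)f-C_0u .$$
Adding these equations proves \eqref{claim}, because the resolvent of $A_Z$ is zero on $L^2(K)$.

Suppose $(1+DT)v=0$. Then $v\in\scrN(U)$, and \eqref{claim} applies with $f=0$. It gives $u=0$, so $w=-v$ on $U$, and $v=-DCw=DCv=0$. Since $DT$ is compact, $1+DT$ is invertible. For general $f$ the equation $v=-DCw$ now has the solution $v=-FCW(\chi+CR_Z)f$. It lies in $\scrN(U)$, as $F=D(1+TD)^{-1}$. For this $v$ we have $w=\tilde W(\chi+CR_Z)f$, which proves \eqref{glue}.

By \eqref{id1} and \eqref{id2},
\begin{equation}\label{trivial}
(\chi-RC)\tilde W=\tilde W=\tilde W(\chi+CR).
\end{equation}
Put $\tilde T=C\tilde WC=T-TFT$. Since $DCR_Z=DCR$ and $R_ZCD=RCD$, equations \eqref{glue} and \eqref{trivial} give $DT_ZD=D\tilde TD$. The relations $F=D-DTF=D-FTD$ show that $D\tilde TD=D-F$. The first identity in \eqref{inverse} is immediate.
\end{proof}

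\begin{prop}\label{trace}
The operator $W_Z-W$ is of trace class, and
$$\Tr(W_Z-W)=-\frac{d}{d\lambda}\log S .$$
\end{prop}

\begin{proof}
From \eqref{glue} and \eqref{trivial} we get
\begin{equation}\label{expand}
\begin{split}
W_Z-W={}&-WCFCW+\chi\tilde WC(R_Z-R)-(R_Z-R)C\tilde W\chi\\
&-R_Z\tilde TR_Z+R\tilde TR .
\end{split}
\end{equation}
Every term is of trace class by \eqref{Tbound}. Let a dot denote $d/d\lambda$. We have $\tilde WCD=WCF$, $DC\tilde W=FCW$ and $\dot D=P(R_Z^2-R^2)P$. So the trace of \eqref{expand} is
$$-\Tr(WCFCW)+\Tr(WCF\chi)-\Tr(\chi FCW)-\Tr(\tilde T\dot D).$$
On the other hand $\dot W=W^2+RW+WR$, while $FCR=-F\chi$ and $RCF=\chi F$. Therefore
$$\Tr(F\dot T)=\Tr(WCFCW)-\Tr(WCF\chi)+\Tr(\chi FCW).$$
Since $\tilde T=T(1+DT)^{-1}$, we conclude that
$$\Tr(W_Z-W)=-\Tr\bigl((1+DT)^{-1}(D\dot T+\dot DT)\bigr)=-\dot S/S.\qedhere$$
\end{proof}

\section{The trace formula}

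We return to $Z=\scrM$ and fix an admissible $\nu<\sigma$. In a thin strip about the line $\Im\rho=-\nu$ the distance from $\lambda$ to the four spectra is $\gg|\rho|$. For small $|\Re\rho|$ this follows from admissibility, and otherwise from $|\Im\lambda|=2|\Re\rho\,\Im\rho|$. By \eqref{Tbound} and \eqref{inverse} we have in this strip
\begin{equation}\label{line}
\begin{gathered}
\|D\|+\|F\|\ll|\rho|^{-1},\qquad\|T\|\ll|\rho|,\qquad\|T\|_1\ll|\rho|^n,\\
\|(1+DT)^{-1}\|\ll1 .
\end{gathered}
\end{equation}
By Cauchy's estimate, $h\in H_{\sigma,\delta}$ satisfies $h'(\rho)\ll|\rho|^{-n-\delta}$ on the line.

\begin{prop}\label{pre}
The operator in \eqref{Theta} is of trace class, and
$$\Theta(h)=\frac1{2\pi\i}\int_{(\nu)}h(\rho)\,d\log S .$$
\end{prop}

\begin{proof}
As $h$ is even, $\frac1{2\pi\i}\int_{(\nu)}h(\rho)\frac{2\rho\,d\rho}{\rho^2-r^2}$ equals $h(r)$ for $|\Im r|<\nu$ and zero for $|\Im r|>\nu$. By the spectral theorem the operator in \eqref{Theta} is
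$$-\frac1{2\pi\i}\int_{(\nu)}h(\rho)(W_\scrM-W)\,2\rho\,d\rho .$$
The operators $CW$ and $WC$ have norm $O(1)$ and trace norm $O(|\rho|^{n-1})$. Together with \eqref{line} this shows that each term of \eqref{expand} has trace norm $O(|\rho|^{n-2})$. So the integral converges in trace norm, and Proposition \ref{trace} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{legs} and \eqref{line}, $\|(D-D_\ell)T\|\ll\eta(\ell)$ in the thin strip. Hence, for large $\ell$, the operator $1+D_\ell T$ has an inverse which is bounded uniformly in $\rho$ and $\ell$. Thus $\|T_\ell\|\ll|\rho|$ and $\|T_\ell\|_1\ll|\rho|^n$, and for all large $\ell$
\begin{equation}\label{kappa}
\kappa:=\eta(\ell)\sup_{\Im\rho=-\nu}|\rho|^{-1}\|T_\ell\|\le\tfrac12 .
\end{equation}
Write $T_\ell=B_1B_2$ with $\|B_1\|_2\|B_2\|_2=\|T_\ell\|_1$. Then
$$|\Tr(T_\ell G_{\omega_1}\cdots T_\ell G_{\omega_k})|\le\|B_2\|_2\,\|G_{\omega_1}T_\ell G_{\omega_2}\cdots T_\ell G_{\omega_k}B_1\|_2 .$$
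We sum over $\omega_1,\dots,\omega_k$ in this order, using \eqref{legbound} each time, and obtain
\begin{equation}\label{abs}
\sum_{d_{\omega_j}\ge\ell}|\Tr(T_\ell G_{\omega_1}\cdots T_\ell G_{\omega_k})|\le\frac{\eta(\ell)}{|\rho|}\|T_\ell\|_1\kappa^{k-1}\ll|\rho|^{n-1}\kappa^{k-1}.
\end{equation}
The factorisation $1+DT=(1+(D-D_\ell)T_\ell)(1+D_\ell T)$ gives
$$S=\det(1+D_\ell T)\exp\Bigl\{-\sum_{k=1}^\infty\frac{(-1)^k}k\Tr\bigl(T_\ell(D-D_\ell)\bigr)^k\Bigr\}.$$
By Cauchy's estimate the $\rho$-derivative of $D_\ell T$ has trace norm $O(|\rho|^{n-1})$. So the logarithmic derivative of the first factor is $O(|\rho|^{n-1})$. We insert the product in Proposition \ref{pre} and integrate the contribution of the second factor by parts. By \eqref{abs} the boundary terms vanish, and we arrive at \eqref{formula} with absolute convergence.

Now let $A$ be bounded below and $y=-\Im\rho>\sigma_0$. If $|\Im r|\le\sigma_0$, then both numbers $|\rho\pm r|$ are at least $y-\sigma_0$, and one of them is at least $|\rho|$. Hence
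\begin{equation}\label{Wbound}
\|W\|\le\frac2{(y-\sigma_0)|\rho|}.
\end{equation}
Take $\nu_1=\sigma_\Gamma+1$ in Lemma \ref{legs} and in \eqref{Tbound}. For $\ell=0$ and $\nu\ge\sigma_0+1$ we get $\kappa\ll(\nu-\sigma_0)^{-1}$, with a constant independent of $A$. So \eqref{kappa} holds for $\nu\ge\sigma_0+c$, and the argument above applies.
\end{proof}

The bound \eqref{abs} does not require $\kappa<1$. Thus \eqref{Thetak} converges absolutely for every admissible $\nu$, and
\begin{equation}\label{fk}
\Theta_k(h)=\frac{(-1)^k}{2\pi\i k}\int_{(\nu)}h'(\rho)f_k\,d\rho,\qquad f_k=\Tr(DT)^k .
\end{equation}
To prove Theorem \ref{lindelof} we attach a weight $t\in[0,1]$ to each leg, and show that the weighted problem is again self-adjoint.

\begin{proof}[Proof of Theorem \ref{lindelof}]
Let $Z_t$ be the environment given by $-\Delta$ on $L^2(Y\sqcup\scrM)$, where $L^2(U)$ is embedded by the isometry
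$$J_tf=(\sqrt{1-t}\,f,\ \sqrt t\,f).$$
The compression of its resolvent to $L^2(U)$ is $(1-t)PRP+tPR_\scrM P$. So section 4 applies to $Z_t$ with $tD$ in place of $D$.

If $\Re\rho\ne0$, then $\lambda$ is not real, and $1+tDT$ is invertible by Proposition \ref{resolvent}. At $\rho=-\i\nu$ it is invertible by hypothesis. For $|\Re\rho|\ge1$ on the line we have $\|W_{Z_t}\|\le2/|\Im\lambda|\ll|\rho|^{-1}$, so the inverse is uniformly bounded by \eqref{Tbound} and \eqref{inverse}. For $|\Re\rho|\le1$ it is uniformly bounded by compactness. As $\|DT\|\ll1$, the inverse exists and is uniformly bounded for all $\rho$ on the line and all $t$ in a convex complex neighbourhood of $[0,1]$. There
$$\log\det(1+tDT):=\int_0^t\Tr\bigl((1+uDT)^{-1}DT\bigr)\,du\ll|\rho|^{n-1},$$
and consequently
$$\Phi(t)=-\frac1{2\pi\i}\int_{(\nu)}h'(\rho)\log\det(1+tDT)\,d\rho$$
is analytic. We have $\Phi(1)=\Theta(h)$ by Proposition \ref{pre}, and $\Phi(t)=\sum_k\Theta_k(h)t^k$ near $0$ by \eqref{fk}. Lindel\"of's theorem \cite[\S\S4.11, 8.10]{Ha} states that if $\sum_{k\geq1} a_kt^k$ converges near $0$ and continues analytically to a neighbourhood of $[0,1]$, then $\sum k^{-\epsilon k}a_k$ tends to the value of the continuation at $1$. This proves \eqref{lind}.

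Let $A$ be passive, and let $u=u_1+u_2\in\Dom A_{Z_t}$ with $u_1\in\mathcal D_{\rm in}$, $u_2\in\mathcal D_{\rm out}$. We use passivity for $u_1$ and integrate the other terms by parts. This gives
$$(A_{Z_t}u,u)\ge\int_{(Y\setminus K)\sqcup(\scrM\setminus K)}|\nabla(J_tPu_1+u_2)|^2\ge0 .$$
Since $A_{Z_0}=A_Y\oplus(-\Delta_\scrM)$, we have $\sigma_0=\sigma_\Gamma$. For $\nu>\sigma_\Gamma$ the number $\lambda_X-\nu^2$ is negative. So Proposition \ref{resolvent} shows that $1+tDT$ is invertible at $\rho=-\i\nu$ for all $t\in[0,1]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abscissa}]
The proof of Theorem \ref{main} shows that $\|DT\|\le\frac12$ for $\Im\rho\le-\sigma_0-c$, so $\sigma_*\le\sigma_0+c$. By \eqref{Tbound}, \eqref{Wbound} and Lemma \ref{legs},
\begin{equation}\label{half}
\|DT\|\ll1,\qquad\|DT\|_1\ll|\Im\rho|^2|\rho|^{n-1}
\end{equation}
in each half-plane $\Im\rho\le-\nu'<-\sigma_0$. In particular $\Theta_k(h)$, like $\Theta(h)$, does not depend on $\nu\in(\sigma_0,\sigma)$.

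(i) Choose $\sigma_*<\nu'<\nu<\sigma$ and $\nu''>\max\{\nu,\sigma_0+c\}$. By Lidskii's theorem $f_k$ is the sum of the $k$th powers of the eigenvalues of $DT$. By Weyl's inequality their moduli have sum at most $\|DT\|_1$. Hence $\rho^{1-n}f_k$ is bounded, uniformly in $k$, on $\nu'\le-\Im\rho\le\nu''$, and it is $O(2^{-k})$ on the lower edge. The three lines theorem gives $f_k\ll\vartheta^k|\rho|^{n-1}$ on $\Im\rho=-\nu$, for some $\vartheta<1$. The series $-\sum_k(-1)^kf_k/k$ is therefore a logarithm of $S$, and it may be integrated term by term against $h'$. Proposition \ref{pre} gives the result.

(ii) Suppose that $\Theta_k(h)$ is bounded for each $h\in H_{\sigma,\delta}$. By the uniform boundedness principle the functionals $\Theta_k$ have bounded norms. Regard $f_k$ as a function of $\lambda$, and let $\Lambda$ be the image of the half-plane $\Im\rho<-\sigma$. Fix an integer $N>n+1+\delta$. For $\mu\in\Lambda$ the function $h_\mu(\rho)=(\lambda-\mu)^{-N}$ lies in $H_{\sigma,\delta}$, and its norm is locally bounded in $\mu$. By \eqref{half} we may close the contour in \eqref{fk} downwards, and we find
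$$\Theta_k(h_\mu)=\frac{(-1)^kf_k^{(N)}(\mu)}{k\,(N-1)!}.$$
So $f_k^{(N)}=O(k)$ locally uniformly on $\Lambda$. Near a sufficiently negative point of $\Lambda$ the $f_k$ are uniformly bounded. Integrating $N$ times from that point we get $f_k(\mu)=O(k)$ for each $\mu\in\Lambda$. It follows that $\det(1+tDT)=\exp\{-\sum_k(-t)^kf_k/k\}$ has no zero in $|t|<1$. Thus the spectral radius of $DT$ is at most $1$ on $\Lambda$, and $\sigma\ge\sigma_*$.

(iii) Near $\lambda=0$ the operator $T$ is analytic, whereas $R_\scrM$ has the polar part $-\Pi/\lambda$. Here $\Pi$ is the projection on to the constants. So $D=P(R_\scrM-R)P$ has a polar part of rank one, and
$$b(t,\lambda)=\lambda\det(1+tDT)$$
is analytic for all $t$ and small $\lambda$. By Proposition \ref{trace}, the integral of $d\log S$ over a small circle about $0$ is $-2\pi\i\Tr\Pi=-2\pi\i$. Hence $S$ has a pole, and $b(1,0)\ne0$. But $b(0,0)=0$. By Hurwitz's theorem $b(\cdot,\lambda)$ has a zero in $|t|<\frac12$ for all small $\lambda<0$. For these $\lambda$ the spectral radius of $DT$ exceeds $2$, so $\sigma_*>\frac12$.
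\end{proof}

\section{Points and discs}

In both cases the eigenvalues of $A$ obey Weyl's law, so \eqref{compact} applies. We write $u\otimes v$ for the operator with kernel $u(z)v(w)$.

\begin{proof}[Proof of Corollary \ref{point}]
Let $U$ be a small disc about $z_0$. Then $Y=\scrI\backslash\HH$, where $\scrI$ is the stabiliser of $z_0$. The length $l_\gamma$ is constant on each leg and differs from $d_\omega$ by the diameter of $\tilde U$, so we may measure legs by $l_\gamma$. The Green function of $Y$ with pole $z_0$ is
$$g=m_\Gamma G(\cdot,z_0)=-\tfrac{m_\Gamma}{2\pi}(\log\tfrac r2+\gamma_E)-m_\Gamma\psi(s)+o(1).$$
The condition \eqref{bc} gives $W=\Psi_0^{-1}g\otimes g$, and hence $T=-\Psi_0^{-1}Cg\otimes Cg$. By Green's formula $\int v\,Cg=-v(z_0)$ for $v\in\scrN(U)$. It follows that
$$\det(1+D_\ell T)=\frac{\Psi_\ell}{\Psi_0},\qquad \Tr(T_\ell G_{\omega_1}\cdots T_\ell G_{\omega_k})=\prod_{j=1}^k\frac{-G_{\omega_j}(z_0,z_0)}{\Psi_\ell}.$$
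The resolvent identity gives $\int_Yg^2=-\dot\Psi_0$, so $\Tr W=-\dot\Psi_0/\Psi_0$. As $W$ has rank one, the proof of Proposition \ref{pre} shows that the identity term is $\frac1{2\pi\i}\int_{(\nu)}h\,d\log\Psi_0$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sinai}]
The scatterer is passive, so by Theorems \ref{main} and \ref{lindelof} we only have to compute the terms. Let $U$ be a slightly larger disc. Then $Y=\HH$. We use the disc model with $z_0=0$ and $z=\tanh(r/2)e^{\i\theta}$. The projections $\Pi_m$ on to the modes $e^{\i m\theta}$ commute with $W$. We may take $\chi$ radial, so that they commute with $T$. Indeed, $W$ annihilates $(\Delta+\lambda)C_0^\infty(U\setminus K)$, so $WCG_\gamma$ and $G_\gamma CW$ do not depend on $\chi$, and neither do the traces \eqref{amp}.

The radial equation has the regular solution $p_m$ and the decaying solution $q_m$. Put $\{f,g\}=(fg'-f'g)\sinh r$. The behaviour at $r=0$ gives $\{q_m,p_m\}=1$.

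Let $u_m=p_me^{\i m\theta}$. The function $(A_Y-\lambda)^{-1}Cu_m=\chi u_m+WCu_m$ satisfies the boundary condition, so $WCu_m=-\tau_mq_me^{\i m\theta}$ for $r>r_0$. Green's formula on $r>r_0$ yields
\begin{equation}\label{tau}
\int u_{-m}\,Tu_m=-2\pi\tau_m\{p_m,q_m\}=2\pi\tau_m .
\end{equation}

For $m\ge0$ we have $u_m=z^m(1+O(|z|^2))/m!$, and the same holds for $u_{-m}$ with $\bar z$. The coefficients of $u_m$ and $u_{-m}$ in a solution $v\in\scrN(U)$ are therefore $\partial_z^mv(0)$ and $\partial_{\bar z}^mv(0)$. The hyperboloid coordinates of $z$ are
$$(1-z\bar z)^{-1}\bigl(1+z\bar z,\ z+\bar z,\ -\i(z-\bar z)\bigr).$$
They reduce to $(1,x,-\i x)$ for $(z,\bar z)=(x,0)$ and to $(1,x,\i x)$ for $(z,\bar z)=(0,x)$. Let $a_l$ be the translation by $l$ along the real axis. Computing $\cosh d(z,a_lw)$ as a Lorentz product in these coordinates, we see that \eqref{graf} is the coefficient of $u_m(z)u_{-m'}(w)$ in $Q_{s-1}(\cosh d(z,a_lw))$.

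If the loop $\gamma$ has initial direction $\phi$ and final direction $\phi'$, then $\gamma w=e^{\i\phi}a_{l_\gamma}(e^{-\i\phi'}w)$. Hence
$$\Pi_mG_\gamma\Pi_{m'}=\frac1{2\pi}e^{-\i m\phi+\i m'\phi'}\scrG_{m,m'}(l_\gamma)\,u_m\otimes u_{-m'} .$$
Together with \eqref{tau} this proves \eqref{amp}. The sum converges absolutely because $\sum_m\|\Pi_mT\|_1=\|T\|_1$.

It remains to compute the identity term. By Proposition \ref{pre} and Weyl's law, $h[A_Y]-h[-\Delta_Y]$ is of trace class. So its trace is the sum of its traces on the modes. Fix $m$. Up to an operator of rank at most two and norm $O(|\rho|^{-1})$, the operator $-\Pi_mW$ is the Dirichlet resolvent of $K$ in the mode $m$. The $j$th Dirichlet eigenvalue in this mode is $\asymp j^2$, so $\|\Pi_mW\|_1\ll_m1$ on the line. We may therefore take the trace under the contour integral.

We drop the index $m$. Solutions $f,g$ of the radial equation satisfy $\{\dot f,g\}'=fg\sinh r$, and $\{\dot p,q\}=-\{p,\dot q\}$. Thus
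\begin{align*}
\Tr\Pi_mW&=-\int_0^{r_0}pq\sinh r\,dr-\tau\int_{r_0}^\infty q^2\sinh r\,dr\\
&=\bigl(-\{\dot p,q\}+\tau\{\dot q,q\}\bigr)(r_0)=\{p-\tau q,\dot q\}(r_0).
\end{align*}
The functional $\{p-\tau q,\cdot\}(r_0)$ is a multiple of $\scrB$ and takes the value $-1$ at $q$. So $\Tr\Pi_mW=-\scrB\dot q/\scrB q$, which gives the identity term as stated.
\end{proof}

\appendix

\section{Proof of Lemma \ref{nuclear}}

Let $V'\Subset V\subset U$ be open and put $y=-\Im\rho\ge\nu_1$. Since $1+|\lambda|\ll|\rho|^2$, interior elliptic estimates give
\begin{equation}\label{interior}
\|u\|_{H^j(V')}\ll_j|\rho|^j\|u\|_{L^2(V)},\qquad u\in\scrN(V).
\end{equation}
Hence $C$ has norm $O(|\rho|)$ on $\scrN(V)$ for every neighbourhood $V$ of the support of $\nabla\chi$. We claim that the restriction map $\scrN(V)\to\scrN(V')$ has Hilbert--Schmidt norm $O(y|\rho|^{(n-1)/2})$. The lemma follows by composing two such restrictions with $C$.

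Choose $\phi\in C_0^\infty(X)$, supported above $V$ and equal to $1$ on a set which projects on to $V'$. Embed a neighbourhood of its support isometrically in a closed $n$-dimensional manifold $X'$, with Laplace eigenvalues $r_j^2$. Weyl's law with remainder $O(r^{n-1})$ (see \cite{Ho}) implies
\begin{equation}\label{weyl}
\#\{j\mid r\le r_j<r+1\}\ll(1+r)^{n-1}.
\end{equation}
Put $\mu=(|\rho|+\i)^2$. Since $|\rho^2-|\rho|^2|=2y|\rho|$, we have $|\lambda-\mu|\ll y|\rho|$. For $u\in\scrN(V)$, lifted to $X$,
$$(-\Delta_{X'}-\mu)\phi u=[-\Delta,\phi]u+(\lambda-\mu)\phi u .$$
Let $B=(1-|\rho|^{-2}\Delta_{X'})^n(-\Delta_{X'}-\mu)$. By \eqref{interior} the map $u\mapsto B\phi u$ from $\scrN(V)$ to $L^2(X')$ has norm $O(y|\rho|)$. By \eqref{weyl},
$$\|B^{-1}\|_2^2\le\frac1{|\rho|^2}\sum_j\frac{(1+r_j^2/|\rho|^2)^{-2n}}{1+(r_j-|\rho|)^2}\ll|\rho|^{n-3}.$$
So $u\mapsto\phi u$ has Hilbert--Schmidt norm $O(y|\rho|^{(n-1)/2})$. As $\|u\|_{L^2(V')}\le\|\phi u\|$, the claim follows. \qed

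\end{document}
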